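# The Hilbert basis theorem for Tambara functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over every finite group, finitely generated Tambara functors are levelwise finitely generated rings, and hence Noetherian. We determine exactly which base Tambara functors, and which incomplete systems of norms, satisfy this Hilbert basis theorem. We show that "Noetherian" and "levelwise Noetherian" agree precisely for nilpotent groups. Finally, we describe the Nakaoka spectrum of an arbitrary Tambara functor. The method extends the ghost coordinates that Calle, Chan, Mehrle, Quigley, Spitz and Van Niel used for the Burnside functor.

## 1. Introduction

Let $G$ be a finite group. For a $G$-Tambara functor $T$ we write $T(H)=T(G/H)$. We call $T$ *Noetherian* if its Tambara ideals satisfy the ascending chain condition (ACC). A $k$-algebra is *finitely generated* if finitely many elements generate it over $k$ under all the Tambara operations. Let $\mathcal A[X]$ be the free Tambara functor on a generator at the finite $G$-set $X$. Thus $\mathcal A=\mathcal A[\varnothing]$ is the Burnside functor.

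### Previous results

Chan, Mehrle, Quigley, Spitz and Van Niel [3] proved a weak Hilbert basis theorem for $G=C_p$. Schuchardt, Spitz and Wisdom [9, Theorem D] proved that $\mathcal A[G/G]$ is levelwise finitely generated.

The strongest results are due to Sun [11]. He proved that every $\mathcal A[X]$ is levelwise finitely generated when $G$ is Dedekind, that is, when all its subgroups are normal. For those groups he also proved (iii)⇒(ii) of Theorem A below. (I recall that a later version of [11] adds further special cases, including $C_p\rtimes C_q$.) For all $G$, he showed that the restriction maps of $\mathcal A[X]$ are finite.

Nakaoka spectra have been computed for $\mathcal A$ over all finite groups [2], and by a general ghost construction for $G=C_p$ [3]. They are always spectral spaces [5].

These papers and those of Wisdom leave the following questions open.

1. Is $\mathcal A[X]$ levelwise finitely generated for every $G$? Sun [11] expects so. Wisdom [15, §2] records that even its Noetherianity is unknown.
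2. Which incomplete systems of norms ensure levelwise finite generation [11, §1.2]?
3. Is a Tambara functor Noetherian if and only if each level is Noetherian [14, §3]?
4. How can the Nakaoka spectrum be recovered from the spectra of the rings $T(H)$? This question is due to Hill [16, §1]. Is Wisdom's subgroup stratification always by closed subspaces [16, §3]?

### New results

We answer all four.

**Theorem A.** Let $G$ be any finite group.

1. Every finitely generated $G$-Tambara functor is levelwise a finitely generated $\mathbb Z$-algebra. In particular, it is Noetherian.
2. For a $G$-Tambara functor $k$, the following are equivalent:
   - (i) every finitely generated $k$-algebra is Noetherian;
   - (ii) every finitely generated $k$-algebra is levelwise Noetherian;
   - (iii) $k(G)$ is Noetherian and every $k(H)$ is a finite $k(G)$-module.

**Theorem B.** For a transfer system $\mathcal O$ on $G$, the following are equivalent:

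- (a) $\mathcal O$ contains $L\to K$ whenever $L$ is normal of prime index in $K\le G$;
- (b) every finitely generated $\mathcal O$-Tambara functor is levelwise finitely generated over $\mathbb Z$;
- (c) every finitely generated $\mathcal O$-Tambara functor is Noetherian.

Under these conditions, Theorem A(2) also holds for $\mathcal O$-Tambara functors.

**Theorem C.** If $T$ is a Noetherian $G$-Tambara functor, then $T(H)$ is Noetherian for every subnormal subgroup $H$, including $H=G$. All Noetherian $G$-Tambara functors are levelwise Noetherian if and only if $G$ is nilpotent.

For a prime $\mathfrak p$ of the ring $T(G)$, let $c(\mathfrak p)$ be the largest Tambara ideal $I$ with $I(G)\subseteq\mathfrak p$. Let $\ell(H)$ be the maximal length of a chain of subgroups of $H$. Let $r_H(X)$ be the number of $H$-orbits of pairs $(L,x)$ with $L\le H$ and $x\in X^L$.

**Theorem D.** For every $G$-Tambara functor $T$, the map
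$$c:\operatorname{Spec}T(G)\longrightarrow \operatorname{Spec}T$$
is a natural continuous bijection. The topology of the target is given by Proposition 7.2. The subgroup strata of $\operatorname{Spec}T$ are closed. The free Tambara functors have Krull dimension
$$\dim\mathcal A[X]=1+\max_{H\le G}\bigl(r_H(X)+\ell(H)\bigr).$$

Balchin, Quigley and Spitz also have recent work on the algebraic geometry of Tambara functors. I know it only through the account in [4], and have not compared it with Theorem D.

### Method

The key idea of [2] is to map $\mathcal A$ to a *ghost*, in which restrictions, transfers and norms have simple coordinate formulas, and then to descend along this integral map. We use the same coordinates for an arbitrary $T$, replacing the copy of $\mathbb Z$ indexed by $H$ with $T(H)$ modulo proper transfers.

Finite generation is easy to see in these coordinates. We descend it by choosing one finitely generated subring of $T(G)$ over which all the coordinate rings are finite, as in Noether's proof of the finiteness of invariants.

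## 2. Ghost coordinates

### Conventions

We use the standard definitions [12, 1, 8]. All $G$-sets are finite.

A *transfer system* $\mathcal O$ is a partial order $\to$ on subgroups that refines inclusion, is invariant under conjugation, and satisfies $L\cap J\to J$ whenever $L\to K$ and $J\le K$. A $G$-map $f$ is *admissible* if $G_x\to G_{f(x)}$ for all $x$.

An *$\mathcal O$-Tambara functor* assigns commutative rings to $G$-sets and takes disjoint unions to products. It has functorial restrictions $f^*$ and transfers $f_+$ for all $f$, and functorial norms $f_\times$ for admissible $f$. Transfer and norm along fold maps give the ring operations. Transfers and norms commute with restriction in pullback squares; we call this *base change*.

There is also a *distributive law*. Given $X\xrightarrow{g}Y\xrightarrow{h}Z$ with $h$ admissible, put
$$\Pi=\{(z,s): s\text{ is a section of }g\text{ over }h^{-1}(z)\},\qquad W=Y\times_Z\Pi .$$
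Let $e:W\to X$ be evaluation, and let $q:W\to\Pi$ and $r:\Pi\to Z$ be the projections. Then
$$h_\times g_+=r_+q_\times e^*.\tag{1}$$
This implies Frobenius reciprocity, $b\cdot f_+a=f_+(f^*b\cdot a)$.

Ordinary Tambara functors are the *complete* case, in which all maps are admissible. Sections 2–5 allow any $\mathcal O$. Sections 6 and 7 concern the complete case.

An *ideal* is a levelwise ideal closed under restrictions, transfers, and norms along admissible surjections. Sums, intersections and quotients are formed levelwise. A *$k$-module* is a Mackey functor $M$ with $k(X)$-module structures on the $M(X)$ that are compatible with restriction and satisfy both Frobenius formulas.

### The coordinates

Define the ring
$$\Phi^HT=T(H)\Big/\sum_{L<H}\operatorname{tr}_L^HT(L).$$
A point $x\in X^H$ is a $G$-map $G/H\to X$. For $a\in T(X)$, let $\varphi_{H,x}(a)\in\Phi^HT$ be the class of $x^*a$. These are the *ghost coordinates* of $a$. For $H\le K$ and $a\in T(K)$, we write $\varphi_H(a)$ for the class of $\operatorname{res}^K_Ha$.

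**Lemma 2.1.** For $L\to H$, the norm induces a ring homomorphism $\nu_L^H:\Phi^LT\to\Phi^HT$. These maps are transitive, and natural in $T$. For $f:X\to Y$, admissible in the case of (4), we have
$$\varphi_{H,x}(f^*b)=\varphi_{H,f(x)}(b),\tag{2}$$
$$\varphi_{H,y}(f_+a)=\sum_{x\in f^{-1}(y)^H}\varphi_{H,x}(a),\tag{3}$$
$$\varphi_{H,y}(f_\times a)=\prod_{x\in H\backslash f^{-1}(y)}\nu_{H_x}^H\varphi_{H_x,x}(a).\tag{4}$$

*Proof.* Let $u:U\to G/L$ and $b\in T(U)$. Formula (1) expresses $\operatorname{nm}_L^H(u_+b)$ as a transfer along a map $\Pi\to G/H$. Its fibre over $eH$ is the $H$-set of sections of $u$ over $H/L$.

Modulo proper transfers, only the $H$-fixed sections contribute. They are the sections $hL\mapsto hz$ with $z\in u^{-1}(eL)^L$. Hence
$$\operatorname{nm}_L^H(u_+b)\equiv\sum_{z\in u^{-1}(eL)^L}\operatorname{nm}_L^H(z^*b).$$
Taking $U=G/L\sqcup G/L$ shows that the norm is additive modulo proper transfers. Taking $U=G/J$ with $J<L$ shows that it kills proper transfers in $\Phi^HT$. This defines $\nu_L^H$, and transitivity and naturality are inherited from the norms.

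Formula (2) is functoriality. The pullback of $f$ along $y$ is $\coprod_{x\in H\backslash f^{-1}(y)}G/H_x\to G/H$, so base change gives (3) and (4). ∎

For $T=\mathcal A$, these are the formulas defining the ghost in [2]. The next lemma is standard for Green functors; compare Thévenaz [13].

**Lemma 2.2.** If all ghost coordinates of $a$ are nilpotent, then $a$ is nilpotent.

*Proof.* We may take $a\in T(H)$ and induct on $H$. After replacing $a$ by a power, its proper restrictions vanish and $a=\sum_{L<H}\operatorname{tr}_L^Hb_L$. Frobenius reciprocity then gives $a^2=0$. ∎

### Free functors

By [12, 1], the free $\mathcal O$-Tambara functor $\mathcal A^{\mathcal O}[X]$ has at level $Y$ a $\mathbb Z$-basis consisting of the isomorphism classes of diagrams $X\leftarrow U\to V\to Y$ with $V$ transitive and $U\to V$ admissible.

At $Y=G/H$, each basis element has the form $\operatorname{tr}_J^H[S]$. Here $J\le H$, and $S$ is a $J$-set over $X$ that is *admissible*, meaning $J_s\to J$ for all $s\in S$. The proper transfers span exactly the basis elements with $J<H$. Moreover $[S][S']=[S\sqcup S']$. Therefore
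$$\Phi^H\mathcal A^{\mathcal O}[X]=\mathbb Z\bigl[\,[S]: S\text{ an admissible transitive }H\text{-set over }X\,\bigr]\tag{5}$$
is a polynomial ring. In the complete case it has $r_H(X)$ variables.

## 3. Integrality

Let $a\in T(X)$ and $P\le G$, and let $Z\subseteq X$ be a $P$-stable subset with $n$ points. Define $G$-sets
$$V_j=\{(gP,S):S\subseteq gZ,\ |S|=j\},\qquad U_j=\{(gP,S,x):(gP,S)\in V_j,\ x\in S\}.$$
Suppose that the maps $U_j\to V_j$ are admissible. Let $e_j^{P,Z}(a)\in T(G)$ be obtained from $a$ by restriction, norm and transfer along
$$X\leftarrow U_j\to V_j\to G/G .$$

**Lemma 3.1.** In $(\Phi^HT)[t]$,
$$\sum_{j=0}^n\varphi_H\bigl(e_j^{P,Z}(a)\bigr)t^{n-j}=\sum_{gP\in(G/P)^H}\ \prod_{x\in H\backslash gZ}\Bigl(t^{[H:H_x]}+\nu_{H_x}^H\varphi_{H_x,x}(a)\Bigr).\tag{6}$$

*Proof.* The point $(gP,S)$ is $H$-fixed exactly when $gP$ is $H$-fixed and $S$ is a union of $H$-orbits. By (2)–(4), such a point contributes $\prod_{x\in H\backslash S}\nu_{H_x}^H\varphi_{H_x,x}(a)$ to the coefficient of $t^{n-|S|}$. Expanding the right side gives the same terms. ∎

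In the complete case we write $e_j=e_j^{G,X}$. The right side of (6) is then a single product.

**Proposition 3.2.** If $\mathcal O$ satisfies condition (a) of Theorem B, then $\varphi_H:T(G)\to\Phi^HT$ is integral for every $H$.

In the complete case this also follows from Tambara's theorem that restriction maps are integral [12]; see [11, §4.1].

*Proof.* Let $X=G/H$ and $a\in T(X)$, and fix a prime $p$. Let $H_0=O^p(H)$ be the smallest normal subgroup of $H$ of $p$-power index, and put $N=N_G(H_0)$. Choose $P$ so that $P/H_0$ is a Sylow $p$-subgroup of $N/H_0$. Take $Z=X^{H_0}$.

The stabilizers of $(eP,S,x)\in U_j$ and $(eP,S)\in V_j$ both lie between $H_0$ and $P$. Since $P/H_0$ is a $p$-group, they are joined by a chain of normal inclusions of index $p$. So $U_j\to V_j$ is admissible by (a).

Suppose $gP$ is $H$-fixed. Then $g^{-1}Hg\le P$, so $g^{-1}H_0g=O^p(g^{-1}Hg)\le H_0$. Hence $g\in N$ and $gZ=Z$. All the products on the right of (6) are therefore equal. Their number is
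$$m_p=|(N/P)^H|\equiv[N:P]\not\equiv0\pmod p,$$
because $H$ acts on $N/P$ through the $p$-group $H/H_0$.

The point $eH\in Z$ contributes the factor $t+\varphi_H(a)$. So $-\varphi_H(a)$ is a root of a polynomial over $\varphi_H(T(G))$ of the form $m_pt^n+(\text{lower terms})$.

Consider all integers $m$ for which $-\varphi_H(a)$ is a root of some polynomial $mt^{d}+(\text{lower terms})$ over this ring. They form an ideal of $\mathbb Z$, since we may multiply by powers of $t$ to match degrees. This ideal lies in no $p\mathbb Z$, so it contains $1$. ∎

## 4. Finite generation

**Lemma 4.1.** If $T$ is a finitely generated $k$-algebra, then $\Phi^HT$ is a finitely generated $k(H)$-algebra for every $H$.

*Proof.* Collect the generators into one element $y\in T(Y)$. Let $B^H\subseteq\Phi^HT$ be the $k(H)$-subalgebra generated by the finitely many elements
$$\nu_L^H\varphi_{L,z}(y),\qquad L\to H,\quad z\in Y^L.$$
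Transitivity and naturality give $\nu_L^H(B^L)\subseteq B^H$. Put
$$T'(X)=\{a\in T(X):\varphi_{H,x}(a)\in B^H\text{ for all }H\le G,\ x\in X^H\}.$$
By (2)–(4), $T'$ is a sub-Tambara functor. It contains $y$ and the image of $k$, so $T'=T$. Hence $B^H=\Phi^HT$. ∎

**Theorem 4.2.** Assume condition (a). Suppose every $k(H)$ is a finite $k(G)$-module, and let $T$ be a finitely generated $k$-algebra. Then there is a finitely generated $k(G)$-subalgebra $B\subseteq T(G)$ such that every $T(H)$ is a finite $B$-module.

*Proof.* By Lemma 4.1, each $\Phi^HT$ has finitely many generators as a $k(G)$-algebra. By Proposition 3.2, each generator satisfies a monic equation with coefficients in $T(G)$. Let $B$ be the $k(G)$-algebra generated by all these coefficients, for all $H$. Then every $\Phi^HT$ is a finite $B$-module.

By Frobenius reciprocity,
$$\bigoplus_{L<H}T(L)\xrightarrow{\ \operatorname{tr}\ }T(H)\longrightarrow\Phi^HT\longrightarrow0$$
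is an exact sequence of $B$-modules. Induction on $|H|$ shows that each $T(H)$ is finite over $B$. ∎

Sun [11, §4.1] uses a similar induction over the ring $T(G)$. Running it over $B$ is what gives information about $T(G)$ itself.

Since $\mathcal A$ is levelwise finite over $\mathbb Z$, the case $k=\mathcal A$ proves Theorem A(1) and (a)⇒(b) of Theorem B. With the classical Hilbert basis theorem, Theorem 4.2 also proves (iii)⇒(ii) whenever (a) holds. The implications (ii)⇒(i) and (b)⇒(c) are immediate.

## 5. The converses

**Lemma 5.1.** If a $k$-module $M$ satisfies ACC on submodules, then $M(G)$ is a Noetherian $k(G)$-module.

*Proof.* For a $k(G)$-submodule $V\subseteq M(G)$, let $\widetilde V(X)$ be the $k(X)$-span of the restriction of $V$ to $X$. By Frobenius reciprocity, $\widetilde V$ is a submodule of $M$. The assignment $V\mapsto\widetilde V$ preserves inclusions, and $\widetilde V(G)=V$. ∎

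We next need square-zero extensions, as in Strickland [10]. We include the verification so as to cover incomplete systems.

For admissible $f:X\to Y$, let $\pi_1,\pi_2:(X\times_YX)\setminus\Delta\to X$ be the projections. They are admissible. Put $\partial_fa=(\pi_1)_\times\pi_2^*a$. Informally, this is the product of the values of $a$ at the other points of the same fibre.

**Lemma 5.2.** Let $M$ be a $k$-module. The Mackey functor $k\oplus M$, with norms
$$f_\times(a,m)=\bigl(f_\times a,\ f_+(\partial_fa\cdot m)\bigr),$$
is a $k$-algebra $k\ltimes M$. Every submodule of $M$ is an ideal of $k\ltimes M$.

*Proof.* Fold maps give the usual square-zero ring structure. Base change holds because $\partial_f$ commutes with pullback.

For $X\xrightarrow fY\xrightarrow gZ$, separate the points $x'\ne x$ in a fibre of $gf$ according to whether $f(x')=f(x)$. This gives
$$\partial_{gf}a=\partial_fa\cdot f^*\partial_g(f_\times a).$$
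With Frobenius reciprocity, it follows that $(gf)_\times=g_\times f_\times$.

It remains to check (1). Using Frobenius reciprocity and $rq=hge$, the second components of its two sides are
$$(hg)_+\bigl(g^*\partial_h(g_+a)\cdot m\bigr)\quad\text{and}\quad(hg)_+\bigl(e_+\partial_q(e^*a)\cdot m\bigr).$$
So we must show $g^*\partial_h(g_+a)=e_+\partial_q(e^*a)$. Consider
$$\{(x,x'):gx'\ne gx,\ hgx'=hgx\}\xrightarrow{\ g'\ }\{(x,y):y\ne gx,\ hy=hgx\}\xrightarrow{\ h'\ }X,$$
where $g'(x,x')=(x,gx')$ and $h'(x,y)=x$. Let $a'$ be the restriction of $a$ along $(x,x')\mapsto x'$. Base change gives $g^*\partial_h(g_+a)=h'_\times g'_+a'$.

A section of $g'$ over $h'^{-1}(x)$ is the same as a section $s$ of $g$ over $h^{-1}(hgx)$ with $s(gx)=x$. So the $G$-set of such sections is $e:W\to X$, and its pullback along $h'$ is $(W\times_\Pi W)\setminus\Delta$. The distributive law in $k$ now gives $h'_\times g'_+a'=e_+\partial_q(e^*a)$, as required.

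Finally, a submodule $M'$ is the kernel of $k\ltimes M\to k\ltimes(M/M')$. ∎

**Proof of (i)⇒(iii), for any $\mathcal O$.** Fix $H$ and let $M(X)=k(X\times G/H)$. This $k$-module is generated by $\delta=\Delta_+(1)\in M(G/H)$, where $\Delta$ is the diagonal of $G/H$. Indeed, to obtain $m\in k(X\times G/H)$, restrict $\delta$ to $X\times G/H$, multiply by $m$, and transfer to $X$.

Thus $k\ltimes M$ is a finitely generated $k$-algebra, so it is Noetherian by (i). By Lemmas 5.2 and 5.1, $M(G)=k(H)$ is a Noetherian $k(G)$-module. This holds for every $H$, including $H=G$, which gives (iii). Theorem A is proved. ∎

**Proof of (c)⇒(a).** Suppose $L\trianglelefteq K$ has prime index $p$ and $L\to K$ is not in $\mathcal O$. Let $T=\mathcal A^{\mathcal O}[G/L]$. By (5), there is a surjective ring homomorphism
$$\psi:\Phi^LT\to\mathbb F_p[t],\qquad \psi[S]=\begin{cases}t^{|S|}&\text{if $L$ acts trivially on $S$,}\\0&\text{otherwise.}\end{cases}$$
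We evaluate $\psi\varphi_L$ on a basis element $\operatorname{tr}_J^K[S]$ of $T(K)$, using (3).

- If $J\not\supseteq L$, then $(K/J)^L$ is empty, so the value is $0$.
- If $J=L$, the value is a sum of $p$ equal terms, so it is $0$.
- If $J=K$, the value is $0$ unless $L$ acts trivially on $S$. In that case any $s\in S$ has $K_s\supseteq L$. Since $K_s$ fixes a point of $G/L$, we get $K_s=L$, contradicting admissibility. So $S$ is empty and the value is $1$.

Thus $\psi\varphi_L$ maps $T(L)$ onto $\mathbb F_p[t]$, but maps $T(K)$, and hence $T(G)$, into $\mathbb F_p$. So $T(L)$ is not finite over $T(G)$.

By (i)⇒(iii), some finitely generated $T$-algebra is not Noetherian. It is a finitely generated $\mathcal O$-Tambara functor, so (c) fails. Theorem B is proved. ∎

**Example 5.3.** Let $p$ divide $|G|$, let $\kappa=\overline{\mathbb F}_p$, and let $|L|_p$ denote the $p$-part of $|L|$. Put
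$$k(L)=\kappa\bigl(t_1^{|L|_p},t_2^{|L|_p},\dots\bigr).$$
This is a sub-Tambara functor of the constant functor on $\kappa(t_1,t_2,\dots)$. Indeed, $\operatorname{nm}_L^K$ is the $[K:L]$-th power, and $\operatorname{tr}_L^K$ is multiplication by $[K:L]$, which is zero unless $k(L)=k(K)$.

Every level of $k$ is a field, but $k(e)$ has infinite degree over $k(G)$. So for every $G\neq e$, the Hilbert basis theorem fails over some Tambara functor whose levels are all fields.

## 6. Noetherian versus levelwise Noetherian

From now on all norms are present. For $a\in T(Z)$ and $n\ge1$, let $F_n(X)=F_n^a(X)$ consist of the elements
$$u_+(b\cdot v_\times w^*a),\qquad Z\xleftarrow wU\xrightarrow vV\xrightarrow uX,\quad b\in T(V),$$
where every fibre of $v$ has at least $n$ points.

**Lemma 6.1.** The $F_n$ form a descending chain of ideals, and $F_1$ is the ideal $\langle a\rangle$ generated by $a$. If every fibre of $f:X\to Y$ has at least $m\ge1$ points, then $f_\times F_n(X)\subseteq F_{mn}(Y)$. In particular, $F_n(X)F_n(X)\subseteq F_{2n}(X)$.

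*Proof.* Closure under sums, multiplication by $T(X)$, transfers and restrictions follows respectively from disjoint unions, Frobenius reciprocity, functoriality and base change.

By (1), $f_\times u_+=r_+q_\times e^*$, where $q$ is a pullback of $f$. By base change, $f_\times u_+(b\cdot v_\times w^*a)$ again has the displayed form. Its middle map is $qv'$, where $v'$ is a pullback of $v$, so its fibres have at least $mn$ points.

Finally, $a\in F_1\subseteq\langle a\rangle$, because the maps $v$ are surjective. ∎

**Proposition 6.2.** If $T$ is Noetherian, then $T(G)$ is a Noetherian ring.

*Proof.* **Step 1.** For any $a$, the norms $\operatorname{nm}_L^K$ with $L<K$ send $F_n$ into $F_{2n}\subseteq F_{n+1}$. So every $T$-submodule between $F_{n+1}$ and $F_n$ is an ideal. By Lemma 5.1, $F_n(G)/F_{n+1}(G)$ is a Noetherian $T(G)$-module. Hence so is $\langle a\rangle(G)/F_n^a(G)$ for every $n$.

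**Step 2.** Let $I_d(X)$ consist of the elements whose restrictions along all maps $G/L\to X$ with $|L|\le d$ vanish. By base change, $I_d$ is an ideal. We have $I_0=T$ and $I_{|G|}=0$. So it suffices to prove that each $I_{d-1}(G)/I_d(G)$ is a Noetherian module.

Passing to $T/I_d$ does not change the levels $T(L)$ with $|L|\le d$. We may therefore assume $I_d=0$.

**Step 3.** Let $a\in I_{d-1}(G)$. We claim that $F^a_{|G|+1}(G)\subseteq aT(G)$.

For a $K$-set $S$, let $a^S\in T(K)$ be obtained by restricting $a$ to $G\times_KS$ and taking the norm to $G/K$. For $L\le K$,
$$\operatorname{res}^K_La^S=\prod_{s\in L\backslash S}\operatorname{nm}_{L_s}^L\operatorname{res}^G_{L_s}a.$$
Suppose $|L|\le d$. If $L$ acts trivially on $S$, this product is $(\operatorname{res}_L^Ga)^{|S|}$. Otherwise some $L_s$ has order less than $d$, and the product is zero.

Since $I_d=0$, it follows that $a^S$ depends only on $|S|$ and on the kernel $K_0$ of the action. If $|S|>|G|$, we may replace $S$ by $K/K_0$ together with a positive number of fixed points. Then $a^S$ is divisible by $\operatorname{res}_K^Ga$.

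The group $F^a_{|G|+1}(G)$ is spanned by the elements $\operatorname{tr}_K^G(b\,a^S)$ with $|S|>|G|$. The claim follows by Frobenius reciprocity. By Step 1, $\langle a\rangle(G)/aT(G)$ is a Noetherian module.

**Step 4.** Let $V\subseteq I_{d-1}(G)$ be a $T(G)$-submodule. Since $T$ is Noetherian, the Tambara ideal generated by $V$ equals $\sum_{i=1}^r\langle a_i\rangle$ for some $a_i\in V$. Then $V/\sum_i a_iT(G)$ is a subquotient of the Noetherian module $\bigoplus_i\langle a_i\rangle(G)/a_iT(G)$. So $V$ is finitely generated. ∎

The next proof adapts Fisher's theorem on modular lattices with a finite group action [6].

**Proposition 6.3.** If $T$ is Noetherian and $N\trianglelefteq G$, then $\operatorname{Res}^G_NT$ is Noetherian.

*Proof.* The group $G$ acts by conjugation on the ideals of $\operatorname{Res}^G_NT$. If $J$ is invariant, then
$$\widetilde J(X)=\{b\in T(X):x^*b\in J(L)\text{ for all }L\le N,\ x\in X^L\}$$
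is an ideal of $T$, by base change, and it restricts to $J$. So the invariant ideals satisfy ACC.

Call $J$ *good* if ACC holds for the ideals containing $J$. If $J$ and $J'$ are good, so is $J\cap J'$. To see this, take an ascending chain $C_n\supseteq J\cap J'$. Both $C_n+J$ and $(C_n\cap J)+J'$ stabilize. Intersecting the latter with $J$ shows that $C_n\cap J$ stabilizes. Hence $C_n$ stabilizes.

Suppose $0$ is not good. Choose $J_0$ maximal among the invariant ideals that are not good. By Zorn's lemma, choose $J$ maximal with $\bigcap_{g\in G}gJ=J_0$. Zorn's lemma applies because finite intersections commute with directed unions.

Any ideal strictly containing $J$ contains an invariant ideal strictly larger than $J_0$, and is therefore good. So $J$ is good. Then each $gJ$ is good, and so is their intersection $J_0$. This is a contradiction. ∎

Propositions 6.2 and 6.3 prove the first assertion of Theorem C. Every subgroup of a nilpotent group is subnormal, so the next proposition completes the proof.

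**Proposition 6.4.** If $G$ is not nilpotent, then some Noetherian $G$-Tambara functor has a non-Noetherian level.

*Proof.* **Group theory.** By Schmidt's theorem [7, III.5.2], a minimal non-nilpotent subgroup of $G$ has the form $Q\rtimes P$. Here $Q$ is a $q$-group, $P=\langle\sigma\rangle$ is a cyclic $p$-group, and $p\ne q$.

Put $P_0=\langle\sigma^p\rangle$. The proper subgroup $QP_0$ is nilpotent, so $P_0$ centralizes $Q$. The element $\sigma$ acts nontrivially on $Q$. By Burnside's theorem on coprime automorphisms, it acts nontrivially on the Frattini quotient of $Q$.

So, with $\kappa=\overline{\mathbb F}_p$, some character $\chi:Q\to\kappa^\times$ has $p$ distinct $P$-conjugates. Its idempotent $\varepsilon\in\kappa Q$ satisfies $\varepsilon\sigma^i\varepsilon=0$ for $0<i<p$.

**A simple Mackey functor.** On any Mackey functor of $\kappa$-vector spaces, consider the natural operator
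$$\theta=\varepsilon\circ\operatorname{res}^P_{P_0}\circ\operatorname{tr}^P_{P_0}$$
at level $P_0$, where $Q$ acts by conjugation.

In the fixed point functor $L\mapsto\kappa[G/P_0]^L$, the operator $\theta=\varepsilon\sum_{i=0}^{p-1}\sigma^i$ fixes the nonzero vector $\varepsilon\cdot eP_0$. So $\theta$ is not nilpotent there. This functor has finite length, so $\theta$ is nonzero on some simple subquotient $S$.

It follows that $S(P_0)\ne0$ and $S(P)\ne0$. The functor $S$ also inherits the relation $\operatorname{tr}_L^K\operatorname{res}_L^K=[K:L]$.

**The example.** Choose $D\le G$ with $S(D)\ne0$ and $|D|_p$ minimal. Then $|D|_p<|P|$. Let $k$ be as in Example 5.3, and put $E=k(D)$ and $M=S\otimes_\kappa E$.

Whenever $S(L)\neq0$, we have $k(L)\subseteq E$, so $k(L)$ acts on $M(L)$. This makes $M$ a $k$-module. The axiom
$$\operatorname{tr}_L^K(b\cdot\operatorname{res}^K_Lm)=\operatorname{tr}_L^K(b)\cdot m$$
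follows from the relation $\operatorname{tr}_L^K\operatorname{res}_L^K=[K:L]$. (If $S(L)=0$, that relation forces $m=0$ or $p\mid[K:L]$, so both sides vanish.) The other axioms follow from $E$-linearity.

As a Mackey functor over $\kappa$, $M$ is a direct sum of copies of $S$. So is each of its subquotients, and hence every nonzero subquotient is nonzero at $D$. A strictly increasing chain of $k$-submodules of $M$ therefore gives a strictly increasing chain of $E$-subspaces of the finite-dimensional space $M(D)$. Thus $M$ satisfies ACC.

Let $T=k\ltimes M$. An ideal not contained in $M$ contains a unit of some $T(L)$. By restricting to $e$ and taking norms, it contains $1$ at every level. So all proper ideals are submodules of $M$, and $T$ is Noetherian.

However, $[E:k(P)]=\infty$ and $S(P)\ne0$. Every $k(P)$-subspace of the infinite-dimensional space $M(P)$ is an ideal of the ring $T(P)$. So $T(P)$ is not Noetherian. ∎

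## 7. The Nakaoka spectrum

A proper ideal $\mathcal P$ of $T$ is *prime* if, whenever ideals $I$ and $J$ satisfy $I(X)J(X)\subseteq\mathcal P(X)$ for all $X$, one of them lies in $\mathcal P$. The closed subsets of $\operatorname{Spec}T$ are the sets $V(I)=\{\mathcal P:\mathcal P\supseteq I\}$ [8].

Let $\mathfrak p\in\operatorname{Spec}T(G)$. The ideal $c(\mathfrak p)$ exists because sums of ideals are formed levelwise. By definition,
$$I\subseteq c(\mathfrak p)\iff I(G)\subseteq\mathfrak p.\tag{7}$$
It follows that $c(\mathfrak p)$ is prime. It also follows that $c^{-1}V(I)=V(I(G))$, so $c$ is continuous.

For $\mathfrak q\in\operatorname{Spec}\Phi^HT$ and $L\le H$, put
$$\mathfrak p(H,\mathfrak q)=\varphi_H^{-1}(\mathfrak q)\subset T(G),\qquad \mathfrak q_L=(\nu_L^H)^{-1}(\mathfrak q).$$
The map $T(G)\to\prod_H\Phi^HT$ is integral by Proposition 3.2, and its kernel is nil by Lemma 2.2. By lying over, every prime of $T(G)$ has the form $\mathfrak p(H,\mathfrak q)$.

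**Lemma 7.1.** Let $\mathfrak p=\mathfrak p(H,\mathfrak q)$ and $a\in T(X)$. The following are equivalent:

- (α) $a\in c(\mathfrak p)(X)$;
- (β) $e_j(x^*a)\in\mathfrak p$ for all $L\le G$, $x\in X^L$ and $1\le j\le[G:L]$;
- (γ) $\varphi_{L,x}(a)\in\mathfrak q_L$ for all $L\le H$ and $x\in X^L$.

*Proof.* For $j\ge1$, the operation $e_j$ uses only norms along surjections, so it preserves ideals. Thus (α) implies (β).

Assume (β), and let $L\le H$ and $x\in X^L$. Apply (6) to $x^*a\in T(G/L)$, with $P=G$ and $Z=G/L$. Over the domain $\Phi^HT/\mathfrak q$, the product is a power of $t$, so each monic factor is a power of $t$. The factor indexed by $eL$ is $t^{[H:L]}+\nu_L^H\varphi_{L,x}(a)$. This gives (γ).

By (2)–(4), the elements satisfying (γ) form an ideal. Its top level lies in $\mathfrak p$, as we see by taking $L=H$. So (γ) implies (α), by (7). ∎

Condition (β) shows that $c$ is natural in $T$. Condition (γ) gives
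$$c(\mathfrak p(H,\mathfrak q))(G)=\bigcap_{L\le H}\mathfrak p(L,\mathfrak q_L).\tag{8}$$

**Proposition 7.2.**

1. We have $c(\mathfrak p(H,\mathfrak q))\subseteq c(\mathfrak p')$ if and only if $\mathfrak p(L,\mathfrak q_L)\subseteq\mathfrak p'$ for some $L\le H$.
2. A set $Z\subseteq\operatorname{Spec}T(G)$ is the preimage under $c$ of a closed set if and only if it is Zariski closed and, whenever it contains $\mathfrak p(H,\mathfrak q)$, it contains $\mathfrak p(L,\mathfrak q_L)$ for all $L\le H$.

*Proof.* Part 1 follows from (7) and (8). The same two formulas show that $V(I(G))$ has the properties in part 2.

Conversely, given such a set $Z$, let $I=\bigcap_{\mathfrak p\in Z}c(\mathfrak p)$. By (8), $I(G)=\bigcap_{\mathfrak p\in Z}\mathfrak p$. So $V(I(G))=Z$. ∎

### Proof of Theorem D

**Injectivity.** Let $\lambda(\mathfrak p)$ be the least value of $\ell(H)$ among all presentations $\mathfrak p=\mathfrak p(H,\mathfrak q)$.

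Suppose $c(\mathfrak p)\subseteq c(\mathfrak p')$, and take a presentation of $\mathfrak p$ attaining this minimum. Then $\mathfrak p(L,\mathfrak q_L)\subseteq\mathfrak p'$ for some $L\le H$. Going up along $\varphi_L$ gives $\mathfrak p'=\mathfrak p(L,\mathfrak q')$ for some $\mathfrak q'$. Hence
$$\lambda(\mathfrak p')\le\lambda(\mathfrak p),\quad\text{and equality implies } L=H \text{ and } \mathfrak p\subseteq\mathfrak p'.\tag{9}$$
If $c(\mathfrak p)=c(\mathfrak p')$, applying (9) in both directions gives $\mathfrak p=\mathfrak p'$.

**Surjectivity.** By naturality we may replace $T$ by its quotient by a given prime. So assume that $0$ is prime. We need $\mathfrak p$ with $c(\mathfrak p)=0$.

First, $T$ has no nonzero nilpotent elements. This is proved in [5], and here is a short argument. Suppose $a^m=0$. Then $F_n^a$ is spanned by transfers of multiples of products having at least $n/|G|$ factors of the form $\operatorname{nm}_L^K(x^*a)$. There are finitely many possible factors, and each has zero $m$-th power. So $F_n=0$ for large $n$. Since $F_nF_n\subseteq F_{2n}$ and $0$ is prime, we get $F_1=0$, and hence $a=0$.

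For $a\ne0$ in $T(X)$, put $D(a)=\{\mathfrak p:a\notin c(\mathfrak p)(X)\}$. By Lemma 2.2, some $\varphi_{H,x}(a)$ is not nilpotent, so it lies outside some prime $\mathfrak q$. By (γ), $D(a)$ is nonempty.

If $a$ and $b$ are nonzero, primeness gives a nonzero $d\in\langle a\rangle\cap\langle b\rangle$. Then $D(d)\subseteq D(a)\cap D(b)$. So the sets $D(a)$ have the finite intersection property.

By (β), each $D(a)$ is a finite union of principal open sets. It is therefore closed in the constructible topology of $\operatorname{Spec}T(G)$, which is compact. Hence some $\mathfrak p$ lies in every $D(a)$, and then $c(\mathfrak p)=0$.

**Closed strata.** The $H$-th stratum of [16] is the image of the map on spectra induced by the unit
$$\eta:T\to\operatorname{CoInd}_H^G\operatorname{Res}^G_HT.$$
At the top level, $\eta$ is $\operatorname{res}^G_H$, which is integral [12]. The image of $\operatorname{Spec}T(H)$ in $\operatorname{Spec}T(G)$ is therefore $V((\ker\eta)(G))$. Since $c$ is a natural bijection, the stratum is the closed set $V(\ker\eta)$.

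**Dimension: upper bound.** Let $T=\mathcal A[X]$, and put $\delta(\mathfrak p)=\dim T(G)/\mathfrak p$. By integrality and (5),
$$\delta(\mathfrak p(H,\mathfrak q))=\dim\Phi^HT/\mathfrak q\le r_H(X)+1.$$
The map $\nu_L^H$ embeds $\Phi^LT/\mathfrak q_L$ in $\Phi^HT/\mathfrak q$. Both are domains finitely generated over $\mathbb Z$. The dimension of such a domain is its transcendence degree over the prime field, plus one in characteristic zero. Hence $\delta(\mathfrak p(L,\mathfrak q_L))\le\delta(\mathfrak p(H,\mathfrak q))$.

Now suppose $c(\mathfrak p)\subsetneq c(\mathfrak p')$. Proposition 7.2 gives $\delta(\mathfrak p')\le\delta(\mathfrak p)$. By (9), either $\lambda$ strictly decreases, or $\lambda$ is unchanged and $\mathfrak p\subsetneq\mathfrak p'$. In the second case $\delta$ strictly decreases.

So the nonnegative integer $\delta+\lambda$ strictly decreases along every strictly increasing chain of primes. It is at most $1+\max_H(r_H(X)+\ell(H))$, which gives the upper bound.

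**Dimension: lower bound.** Fix $H$, and write $\Phi^HT=\mathbb Z[z_1,\dots,z_r]$ with $r=r_H(X)$. By incomparability for integral maps, the chain
$$0\subset(z_1)\subset\dots\subset(z_1,\dots,z_r)=\mathfrak m$$
contracts to a strict chain in $T(G)$. Applying $c$ gives a strict chain of length $r$ in $\operatorname{Spec}T$.

For $L\le H$, the prime $\mathfrak p(L,\mathfrak m_L)$ is the kernel of the composite $T(G)\twoheadrightarrow\mathcal A(G)\to\mathbb Z$. Here the first map sends the free generator to $0$, and the second counts $L$-fixed points. These kernels are distinct for non-conjugate $L$.

By Proposition 7.2 and the injectivity of $c$, a longest subgroup chain from $H$ down to $e$ extends our chain by $\ell(H)$ steps. The prime $\mathfrak m_e+(2)$ of $\Phi^eT$ adds one more. The total length is $r_H(X)+\ell(H)+1$. ∎

For $T=\mathcal A$, Theorem D recovers the bijection and the dimension $1+\ell(G)$ found in [2]. For $X=G/e$ we have $r_H(X)=[G:H]$, so $\dim\mathcal A[G/e]=|G|+1$ for every finite group.
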